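\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,dsfont}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathds{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\BrPic}{\mathscr{B}\mathrm{r}\mathscr{P}\mathrm{ic}}
\newcommand{\Bimod}{\mathbf{Bimod}}
\newcommand{\SVect}{\mathbf{SVect}}
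\newcommand{\TSVect}{\mathbf{2SVect}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\coev}{\operatorname{coev}}
\newcommand{\bx}{\mathbin{\Box}}

\title{A Short Proof of Extension Theory for Fusion 2-Categories\\
and of the Fermionic Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of D\'ecoppet's classification of the group graded extensions of a fusion 2-category. Both directions follow from a single use of the two-out-of-six property of isomorphisms. We then recover the classification of fermionic strongly fusion 2-categories without computing a Drinfeld center.
\end{abstract}

\section{Introduction}

Throughout, $\kk$ is an algebraically closed field of characteristic zero and $G$ is a finite group. Etingof, Nikshych and Ostrik \cite{ENO} described the $G$-graded extensions of a fusion 1-category in terms of its invertible bimodules. D\'ecoppet \cite{Dec} proved the corresponding theorem for the fusion 2-categories of Douglas and Reutter \cite{DR}. He used it to classify fermionic strongly fusion 2-categories, that is, those in which the endomorphisms of the unit form the braided 1-category $\SVect$. The purpose of this note is to give more elementary proofs of both results.

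\subsection{Earlier work}

The proof in \cite{Dec} first encodes a $G$-graded monoidal 2-category $\fD$, whose trivial component is a fusion 2-category $\fC$, as a lax monoidal functor from $G$ to $\fC$-$\fC$-bimodules. This step is formal, and we keep it (Lemma~\ref{lem:lax}). It goes back to ideas of Johnson-Freyd and Reutter, who have announced a more general theorem \cite{JFR}.

The substance of the theorem is that this functor is strongly monoidal exactly when $\fD$ is rigid and faithfully graded. In \cite{Dec}, the two implications have separate proofs, both based on Morita theory. One presents the graded pieces as modules over separable algebras, and uses an explicit model for their relative tensor product. The other uses the theorem that the module endofunctors of a finite semisimple $\fC$-module 2-category form a multifusion 2-category. The fermionic classification is then derived from a computation of the Brauer--Picard group of $\TSVect$, by way of minimal non-degenerate extensions, and from the structure of its Drinfeld center. Earlier versions of this classification appear in \cite{LW,JF}, and it is now also a case of the classification of all fusion 2-categories \cite{DHJ}.

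\subsection{Results}

\begin{Theorem*}[Theorem~\ref{thm:extension}]
Let $\fC$ be a fusion $2$-category. The space of faithfully $G$-graded extensions of $\fC$ is equivalent to the space of based maps $\B G\to\B\BrPic(\fC)$.
\end{Theorem*}

We compare both properties of $\fD$ with a third one, namely that $\fD_g\bx\fD_{g^{-1}}$ is non-zero for every $g$. Each of the two implies it at once. Conversely, it forces the right adjoint of every $\fD$-module 2-functor to commute with the action (Lemma~\ref{lem:key}). For the 2-functor $(-)\bx X$, this says that $X$ has a dual. For the multiplication, it gives $\fD_g\boxtimes_{\fC}\fD_h\simeq\fD_{gh}$. These arguments run in homotopy 1-categories, so there is no higher coherence to check. The existence of $\boxtimes_{\fC}$ is needed to define $\BrPic(\fC)$, and we quote it, but we never use its construction.

The model for this approach is Dade's theory of strongly graded rings \cite{Dade}, in which graded modules are determined by their trivial components. Rigidity criteria of a similar kind are known for 1-categories: Deshpande and Mukhopadhyay \cite{DM} proved that a graded weakly fusion category with rigid trivial component is rigid, and such a criterion is used for extension theory in \cite[Section~4]{JFOY}.

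\begin{Theorem*}[Theorem~\ref{thm:fermionic}]
Fermionic strongly fusion $2$-categories, graded by their connected components, are classified by a finite group $G$, a twist $\varpi\in H^2(\B G;\ZZ/2)$, and a twisted supercohomology class $\pi\in SH^{4+\varpi}(\B G)$.
\end{Theorem*}

As in \cite{Dec}, we start from the theorem of Johnson-Freyd and Yu \cite{JFY} that the simple objects of such a 2-category are invertible. It shows that only bimodules that are free of rank one can occur, and these can be described by hand. This is the point of view of quasi-trivial extensions, or crossed products, of tensor 1-categories \cite{ENO,Gal}.

\section{Preliminaries}

\subsection{Fusion 2-categories and their modules}

All 2-categories and 2-functors are $\kk$-linear. A \emph{finite semisimple} 2-category has finite semisimple Hom-1-categories, has adjoints for 1-morphisms, is Cauchy complete, and has finitely many simple objects up to equivalence. A \emph{fusion} 2-category is a finite semisimple monoidal 2-category, with product $\bx$ and unit $I$, in which $\Id_I$ is simple and all objects have left and right duals. A left dual of $X$ is an object $X'$ with 1-morphisms $\ev\colon X'\bx X\to I$ and $\coev\colon I\to X\bx X'$ that satisfy the zigzag identities up to 2-isomorphism. Such data can always be made coherent \cite{Pstr}.

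The \emph{homotopy $1$-category} of a 2-category has the same objects, and its morphisms are the isomorphism classes of 1-morphisms. It detects whether a 1-morphism is an equivalence and whether an object has a dual. Monoidal structures, module structures, module 2-functors and 2-adjunctions all descend to it.

If $\fM$ is finite semisimple, then every 2-functor $\fM^{\mathrm{1op}}\to\mathbf{2Vect}$ is representable \cite[Proposition~1.4.11]{DR}. Applying this to $\operatorname{Hom}(F(-),N)$ shows that \emph{every $2$-functor $F$ between finite semisimple $2$-categories has a right $2$-adjoint}.

The next lemma is a variant of the proof in \cite[Section~2.3]{DecWeak} that a product of non-zero objects is non-zero.

\begin{Lemma}\label{lem:conservative}
Let $C$ be a non-zero object of a fusion $2$-category $\fC$, and let $f$ be a $1$-morphism in a finite semisimple left $\fC$-module $2$-category $\fM$. If $C\bx f$ is an equivalence, then so is $f$.
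\end{Lemma}

\begin{proof}
The 1-morphism $\ev\colon C'\bx C\to I$ is non-zero, because $\Id_C$ factors through $C\bx\ev$. Writing $\ev^*$ for its right adjoint, the counit $\ev\circ\ev^*\Rightarrow\Id_I$ is therefore non-zero, and it splits as $\Id_I$ is simple. So any 1-morphism $u$ of $\fM$ is a direct summand of $(\ev\circ\ev^*)\bx u$, which factors through $C'\bx C\bx u$. Thus $C\bx u=0$ implies $u=0$.

By semisimplicity, $C\bx(-)$ is exact on Hom-1-categories. Taking for $u$ the kernel and the cokernel of a 2-morphism, we see that $C\bx(-)$ reflects the invertibility of 2-morphisms. Finally, $f$ is an equivalence if and only if the unit and counit of $f\dashv f^*$ are invertible, and $C\bx(-)$ preserves this adjunction.
\end{proof}

\subsection{Adjoints of module functors}\label{sub:adjoints}

This subsection concerns ordinary categories, and its content is standard (see, for instance, \cite{FHM}). Let $\mathcal{D}$ be a monoidal 1-category and $F\colon\mathcal{M}\to\mathcal{N}$ a left $\mathcal{D}$-module functor. Suppose that $F$ has a right adjoint $R$, with unit $\eta$ and counit $\epsilon$. We suppress associators, unitors and the isomorphisms $F(X\bx M)\cong X\bx F(M)$. The transpose of $X\bx\epsilon_N$ is a morphism
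\[
\theta_{X,N}\colon X\bx R(N)\to R(X\bx N).
\]
It is natural in $X$ and $N$, and is the identity when $X=I$. Taking transposes, one finds
\begin{gather}
\theta_{Y\bx X,N}=\theta_{Y,X\bx N}\circ(Y\bx\theta_{X,N}),\label{eq:product}\\
\epsilon_{X\bx N}\circ F(\theta_{X,N})=X\bx\epsilon_N,\qquad
\theta_{X,F(M)}\circ(X\bx\eta_M)=\eta_{X\bx M}.\label{eq:unit}
\end{gather}

\begin{Lemma}\label{lem:duals}
Let $X$ be an object of $\mathcal{D}$.
\begin{enumerate}
\item[$(1)$] If $X$ has a left dual, then $\theta_{X,N}$ is invertible for every $N$.
\item[$(2)$] If $F$ is the functor $(-)\bx X\colon\mathcal{D}\to\mathcal{D}$ and $\theta_{X,I}$ is invertible, then $X$ has a left dual.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $\psi$ be the composite
\[
R(X\bx N)\xrightarrow{\coev}X\bx X'\bx R(X\bx N)\xrightarrow{\theta}X\bx R(X'\bx X\bx N)\xrightarrow{\ev}X\bx R(N),
\]
and put $z=(X\bx\ev)\circ(\coev\bx X)=\mathrm{id}_X$. By \eqref{eq:product} and naturality, $\psi\circ\theta_{X,N}=z\bx R(N)$ and $\theta_{X,N}\circ\psi=R(z\bx N)$.

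(2) Put $X'=R(I)$, $\ev=\epsilon_I$ and $\coev=\theta_{X,I}^{-1}\circ\eta_I$. By \eqref{eq:unit},
\[
(X\bx\ev)\circ(\coev\bx X)=\epsilon_X\circ F(\eta_I)=\mathrm{id}_X.
\]
It follows that the other zigzag $\zeta\colon X'\to X'$ satisfies $\ev\circ(\zeta\bx X)=\ev$. So $\zeta$ and $\mathrm{id}_{X'}$ have the same transpose, and are equal.
\end{proof}

\subsection{The Brauer--Picard space}\label{sub:brpic}

Let $\sV$ be the symmetric monoidal $(\infty,1)$-category of finite semisimple 2-categories under the 2-Deligne tensor product $\boxtimes$. Its algebras are the finite semisimple monoidal 2-categories. For a fusion 2-category $\fC$, the bar construction on a right module $\fM$ and a left module $\fN$ in $\sV$ has a colimit $\fM\boxtimes_{\fC}\fN$, which is compatible with $\boxtimes$ and receives the universal $\fC$-balanced 2-functor from $\fM\times\fN$. This is \cite[Theorem~2.2.4]{DecDual} together with \cite[Corollary~5.1.3]{DecCenter}.

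One obtains the Morita 4-category $\mathbf{F2C}$ of \cite[Section~3.2]{DecDual}. The endomorphisms of $\fC$ therein form the monoidal $(\infty,1)$-category $\Bimod(\fC)$ of finite semisimple $\fC$-$\fC$-bimodule 2-categories under $\boxtimes_{\fC}$. The \emph{Brauer--Picard space} $\BrPic(\fC)$ consists of the invertible objects of $\Bimod(\fC)$ and their equivalences. Its delooping is the component of $\fC$ in the underlying space $\mathbf{F2C}^{\simeq}$ of $\mathbf{F2C}$.

The results that we quote from \cite{Lurie} assume that there are enough colimits. To apply them, embed $\sV$ in the presheaves on $\sV$ that send finite direct sums and the colimits $\fM\boxtimes_{\fC}\fN$ to limits. These colimits are stable under $\boxtimes$, so Day convolution makes the target presentably symmetric monoidal. The embedding is fully faithful and symmetric monoidal, and it preserves these colimits.

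\section{Extension theory}

\begin{Definition}
A \emph{$G$-grading} of a finite semisimple monoidal 2-category $\fD$ is a decomposition $\fD=\boxplus_{g\in G}\fD_g$ with $I\in\fD_e$ and $\fD_g\bx\fD_h\subseteq\fD_{gh}$. It is \emph{faithful} if no $\fD_g$ is zero. A \emph{faithfully $G$-graded extension} of a fusion 2-category $\fC$ is a faithfully $G$-graded fusion 2-category $\fD$ together with a monoidal equivalence $\fC\simeq\fD_e$.
\end{Definition}

\subsection{Graded monoidal 2-categories}

In this subsection, $\fD$ is a $G$-graded finite semisimple monoidal 2-category whose trivial component $\fC=\fD_e$ is fusion. We do not assume that the other objects have duals. The product induces bimodule 2-functors
\[
\mu_{g,h}\colon\fD_g\boxtimes_{\fC}\fD_h\to\fD_{gh}.
\]
We consider the following condition:
\begin{equation}\label{eq:star}
\text{for every $g\in G$, there are $Z\in\fD_g$ and $Y\in\fD_{g^{-1}}$ with $Z\bx Y\neq0$.}\tag{$*$}
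\end{equation}
A $\fD$-module 2-functor $F$ between finite semisimple left $\fD$-module 2-categories has a right 2-adjoint $R$. Section~\ref{sub:adjoints} therefore applies to the induced adjunction of homotopy 1-categories.

\begin{Lemma}\label{lem:key}
If \eqref{eq:star} holds, then $\theta_{X,N}\colon X\bx R(N)\to R(X\bx N)$ is an equivalence for every such $F$, every $X\in\fD$ and every $N$.
\end{Lemma}

\begin{proof}
Both sides are additive in $X$, so we may assume that $X\in\fD_g$. Choose $Z$ and $Y$ as in \eqref{eq:star}. Omitting the symbol $\bx$, consider
\[
ZYX\,R(N)\xrightarrow{\ \alpha=ZY\theta_X\ }ZY\,R(XN)\xrightarrow{\ \beta=Z\theta_Y\ }Z\,R(YXN)\xrightarrow{\ \gamma=\theta_Z\ }R(ZYXN).
\]
By \eqref{eq:product}, we have $\beta\alpha=Z\theta_{YX}$ and $\gamma\beta=\theta_{ZY}$. The objects $YX$ and $ZY$ lie in $\fC$, so both composites are invertible by Lemma~\ref{lem:duals}(1). Hence $\beta$ is invertible, and so is $\alpha$. Since $ZY$ is a non-zero object of $\fC$, Lemma~\ref{lem:conservative} shows that $\theta_{X,N}$ is invertible.
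\end{proof}

\begin{Proposition}\label{prop:three}
The following are equivalent:
\begin{enumerate}
\item[$(1)$] Condition \eqref{eq:star} holds.
\item[$(2)$] The grading is faithful and $\fD$ is a fusion $2$-category.
\item[$(3)$] Every $\mu_{g,h}$ is an equivalence.
\end{enumerate}
\end{Proposition}

\begin{proof}
$(2)\Rightarrow(1)$. Take $Z\in\fD_g$ non-zero. As $\coev\colon I\to Z\bx Z'$ is non-zero, $Z\bx Z'$ has a non-zero component in degree $e$. This component is $Z\bx Y$, where $Y$ is the component of $Z'$ in degree $g^{-1}$.

$(3)\Rightarrow(1)$. If $\bx$ vanished on $\fD_g\times\fD_{g^{-1}}$, then the equivalence $\mu_{g,g^{-1}}$ would be zero by the universal property of $\boxtimes_{\fC}$. But $\fC\neq0$.

$(1)\Rightarrow(2)$. The grading is clearly faithful, and $I$ is simple as it is so in $\fC$. For $X\in\fD$, apply Lemma~\ref{lem:key} to the left $\fD$-module 2-functor $(-)\bx X\colon\fD\to\fD$. By Lemma~\ref{lem:duals}(2), $X$ has a left dual. The monoidal opposite of $\fD$, graded by $g\mapsto\fD_{g^{-1}}$, also satisfies \eqref{eq:star}, so $X$ has a right dual as well.

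$(1)\Rightarrow(3)$. Fix $h$, and consider the left $\fD$-module 2-functor
\[
F=\boxplus_g\,\mu_{g,h}\colon\fD\boxtimes_{\fC}\fD_h\to\fD.
\]
Its right 2-adjoint is the direct sum of those of the $\mu_{g,h}$. As $\mu_{e,h}$ is an equivalence, the unit $\eta$ is invertible on $\fC\boxtimes_{\fC}\fD_h$ and the counit $\epsilon$ is invertible on $\fD_h$.

Now let $M\in\fD_g\boxtimes_{\fC}\fD_h$ and $N\in\fD_{gh}$, and choose $Z$ and $Y$ as in \eqref{eq:star}. Then $Y\bx M\in\fC\boxtimes_{\fC}\fD_h$ and $Y\bx N\in\fD_h$, so $\eta_{Y\bx M}$ and $\epsilon_{Y\bx N}$ are invertible. By \eqref{eq:unit} and Lemma~\ref{lem:key}, so are $Y\bx\eta_M$ and $Y\bx\epsilon_N$. Acting by $Z$ and applying Lemma~\ref{lem:conservative} to $Z\bx Y$, we find that $\eta_M$ and $\epsilon_N$ are equivalences. Thus $\mu_{g,h}$ is an equivalence of 2-categories.
\end{proof}

\subsection{Extensions and the Brauer--Picard space}

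Let $\fC$ be a fusion 2-category. It remains to carry out the formal step mentioned in the introduction.

\begin{Lemma}\label{lem:lax}
The space of $G$-graded finite semisimple monoidal $2$-categories $\fD$ equipped with a monoidal $2$-functor $\fC\to\fD_e$ is equivalent to the space of lax monoidal functors $G\to\Bimod(\fC)$. The functor associated to $\fD$ sends $g$ to $\fD_g$, has unit $\fC\to\fD_e$, and has structure maps induced by $\bx$.
\end{Lemma}

\begin{proof}
For a monoidal $(\infty,1)$-category $\mathscr{W}$ whose product distributes over finite direct sums, let $\mathscr{W}^G$ denote the $G$-graded objects of $\mathscr{W}$ under convolution. We use two general facts. Algebras in $\mathscr{W}^G$ are the same as lax monoidal functors $G\to\mathscr{W}$ \cite[Section~2.2.6]{Lurie}. Algebras in the bimodules over an algebra $A$ are the same as algebras equipped with an algebra map from $A$ \cite[Corollary~3.4.1.7 and Theorem~4.4.1.28]{Lurie}.

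View $\fC$ as an algebra in $\sV^G$ concentrated in degree $e$. Its bimodules are $G$-indexed families of $\fC$-$\fC$-bimodules, and they form the monoidal $(\infty,1)$-category $\Bimod(\fC)^G$, because $\boxtimes_{\fC}$ distributes over direct sums. By the first fact, the algebras therein are the lax monoidal functors $G\to\Bimod(\fC)$. By the second, they are the algebras $\fD$ in $\sV^G$ equipped with an algebra map from $\fC$, that is, with a monoidal 2-functor $\fC\to\fD_e$.
\end{proof}

\begin{Theorem}\label{thm:extension}
The space of faithfully $G$-graded extensions of $\fC$ is equivalent to the space $\Map_*(\B G,\B\BrPic(\fC))$ of based maps. In particular, equivalence classes of such extensions correspond bijectively to homotopy classes of such maps.
\end{Theorem}

\begin{proof}
By Proposition~\ref{prop:three}, the equivalence of Lemma~\ref{lem:lax} matches the faithfully graded extensions with the lax monoidal functors whose unit and structure maps are equivalences. These are the monoidal functors $G\to\Bimod(\fC)$. As $G$ is a group, they all factor through $\BrPic(\fC)$. Delooping identifies monoidal functors $G\to\BrPic(\fC)$ with based maps $\B G\to\B\BrPic(\fC)$.
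\end{proof}

\begin{Remark}
Maps are also understood to be based in \cite[Theorem~3.11]{Dec}, where they are treated as monoidal maps $G\to\BrPic(\fC)$. The base point records the identification of $\fD_e$ with $\fC$.
\end{Remark}

\section{Fermionic strongly fusion 2-categories}

For a fusion 2-category $\fD$, write $\Omega\fD$ for the braided fusion 1-category of endomorphisms of $I$. The connected component of $I$ is $\mathbf{Mod}(\Omega\fD)$, the Cauchy completion of the one-object monoidal 2-category $\B\Omega\fD$ \cite[Section~2.4]{DecWeak}. One calls $\fD$ \emph{fermionic strongly fusion} if $\Omega\fD\simeq\SVect$. In that case, the component of $I$ is the symmetric fusion 2-category
\[
\fS:=\TSVect=\mathbf{Mod}(\SVect).
\]

\subsection{Twisted supercohomology}

Let $\sA$ be the 2-group of braided, or equivalently symmetric, autoequivalences of $\SVect$. It is connected because $H^2(\ZZ/2;\kk^\times)=0$, and its fundamental group is generated by the parity automorphism. So $\B\sA\simeq K(\ZZ/2,2)$. The 2-group $\sA$ acts on $\fS$ by symmetric monoidal equivalences, and hence on the spectrum $\fS^\times$ of invertible objects and invertible morphisms of $\fS$. Taking the homotopy quotient gives a fibration with a zero section
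\begin{equation}\label{eq:fibration}
\B^2\fS^\times\longrightarrow E:=\B^2\fS^\times/\!/\sA\longrightarrow\B\sA\simeq K(\ZZ/2,2).
\end{equation}

\begin{Definition}[{\cite[Section~4.2]{Dec}}]
For a map $\varpi\colon\B G\to K(\ZZ/2,2)$, the \emph{twisted supercohomology} group $SH^{4+\varpi}(\B G)$ consists of the homotopy classes of lifts of $\varpi$ to $E$.
\end{Definition}

\subsection{Bimodules of rank one over $\TSVect$}

\begin{Lemma}\label{lem:endo}
The action identifies $\sA$ with the space of all monoidal $2$-functors $\fS\to\fS$.
\end{Lemma}

\begin{proof}
By the universal property of the Cauchy completion, a monoidal 2-functor $\fS\to\fS$ is the same as a monoidal 2-functor $\B\SVect\to\fS$, that is, a braided tensor functor $\SVect\to\Omega\fS=\SVect$. Such a functor sends the odd line to an invertible object with self-braiding $-1$, hence to the odd line. It is therefore an equivalence.
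\end{proof}

For $\varphi\in\sA$, let $\fS_\varphi$ be the regular bimodule with its right action twisted by $\varphi$. Let $\sP\subseteq\BrPic(\fS)$ be the union of the components of those bimodules that are equivalent to $\fS$ as left modules.

\begin{Proposition}\label{prop:rankone}
There is a based map $f\colon E\to\B\BrPic(\fS)$ such that $\Omega f$ is an equivalence onto $\sP$.
\end{Proposition}

\begin{proof}
Let $\fR$ be a symmetric fusion 2-category. The left $\fR$-modules that are equivalent to $\fR$ form a group under $\boxtimes_{\fR}$. This group is $\B\fR^\times$, since the regular module has automorphisms $\fR^\times$. Regarding a module as a bimodule by means of the symmetry is a homomorphism $\B\fR^\times\to\BrPic(\fR)$. It deloops to a map
\[
\B^2\fR^\times\to\mathbf{F2C}^{\simeq}
\]
that sends the base point to $\fR$. This map is natural in symmetric monoidal equivalences of $\fR$, and its target does not depend on $\fR$. Taking $\fR=\fS$ with its action by $\sA$, it thus descends to the homotopy quotient $E$. This defines $f$, which lands in the component $\B\BrPic(\fS)$. On the zero section, $f$ is the map that views $\fS$ as an object of $\mathbf{F2C}$, so it sends the loop $\varphi\in\sA$ to $\fS_\varphi$.

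Since \eqref{eq:fibration} has a section, concatenation of loops is an equivalence of spaces $\B\fS^\times\times\sA\simeq\Omega E$. In these terms,
\[
\Omega f(\mathfrak{L},\varphi)=\mathfrak{L}\boxtimes_{\fS}\fS_\varphi .
\]
Forgetting the right action returns $\mathfrak{L}$. Hence $\Omega f$ is a map $\B\fS^\times\times\sA\to\sP$ over the connected space $\B\fS^\times$ of left modules equivalent to $\fS$, and it suffices to compare the fibers over the regular module. A right action that makes this module into a bimodule is a monoidal 2-functor
\[
\fS\to\mathbf{End}_{\fS}(\fS)^{\mathrm{mop}}\simeq\fS.
\]
By Lemma~\ref{lem:endo}, $\varphi\mapsto\fS_\varphi$ identifies $\sA$ with the space of such actions, and all the resulting bimodules are invertible. So $\Omega f$ is an equivalence on fibers.
\end{proof}

\subsection{The classification}

We use the following result. It is stated in \cite{JFY} over $\mathbb{C}$, and its proof applies unchanged over $\kk$.

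\begin{Theorem}[{\cite[Theorem~B]{JFY}}]\label{thm:JFY}
The equivalence classes of simple objects of a fermionic strongly fusion $2$-category form a finite group under $\bx$. This group is a central double cover of the group of connected components.
\end{Theorem}

So every fermionic strongly fusion 2-category is a faithfully graded extension of $\fS$ by its group of connected components. Conversely, any faithfully $G$-graded extension $\fD$ of $\fS$ is fermionic strongly fusion, since $\Omega\fD=\Omega\fD_e$.

\begin{Theorem}\label{thm:fermionic}
The space of faithfully $G$-graded extensions of $\TSVect$ is equivalent to $\Map_*(\B G,E)$. Consequently, fermionic strongly fusion $2$-categories, graded by their connected components, are classified by a finite group $G$, a twist $\varpi\colon\B G\to K(\ZZ/2,2)$ representing a class in $H^2(\B G;\ZZ/2)$, and a class $\pi\in SH^{4+\varpi}(\B G)$. For fixed $G$, two pairs $(\varpi,\pi)$ and $(\varpi',\pi')$ give graded equivalent fusion $2$-categories if and only if some homotopy $\varpi\simeq\varpi'$ carries $\pi$ to $\pi'$.
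\end{Theorem}

\begin{proof}
Let $\fD$ be a faithfully $G$-graded extension of $\fS$. By Theorem~\ref{thm:JFY}, each $\fD_g$ contains an invertible object $X$, and $(-)\bx X\colon\fS\to\fD_g$ is an equivalence of left $\fS$-modules. Theorem~\ref{thm:extension} therefore identifies the extensions with the monoidal functors $G\to\BrPic(\fS)$ that take values in $\sP$. By Proposition~\ref{prop:rankone}, these are the monoidal functors $G\to\Omega E$, or equivalently the based maps $\B G\to E$.

By Lemma~\ref{lem:endo}, the identification $\fS\simeq\fD_e$ is unique up to equivalence, so forgetting it does not change the set of equivalence classes. By \eqref{eq:fibration}, $E$ is simply connected, so based and free homotopy classes of maps $\B G\to E$ agree. Finally, a map $\B G\to E$ is a map $\varpi\colon\B G\to K(\ZZ/2,2)$ together with a lift $\pi$, and a homotopy between two such maps is a homotopy of twists together with a homotopy of lifts over it.
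\end{proof}

\begin{Remark}
The last sentence of Theorem~\ref{thm:fermionic} says that $\pi$ is considered up to the action of $H^1(\B G;\ZZ/2)$, the group of self-homotopies of $\varpi$. This is implicit in \cite[Theorem~4.5]{Dec}, whose proof likewise identifies the extensions with homotopy classes of maps $\B G\to E$.
\end{Remark}

\begin{thebibliography}{99}
\footnotesize\itemsep=0pt

\bibitem{Dade}
Dade E.C., Group-graded rings and modules, \textit{Math. Z.} \textbf{174} (1980), 241--262.

\bibitem{DecWeak}
D\'ecoppet T.D., Weak fusion 2-categories, \textit{Cah. Topol. G\'eom. Diff\'er. Cat\'eg.} \textbf{63} (2022), 3--24, arXiv:2103.15150.

\bibitem{DecCenter}
D\'ecoppet T.D., Drinfeld centers and Morita equivalence classes of fusion 2-categories, arXiv:2211.04917.

\bibitem{DecDual}
D\'ecoppet T.D., On the dualizability of fusion 2-categories, arXiv:2311.16827.

\bibitem{Dec}
D\'ecoppet T.D., Extension theory and fermionic strongly fusion 2-categories (with an appendix by T.D.~D\'ecoppet and T.~Johnson-Freyd), \textit{SIGMA} \textbf{20} (2024), 092, 20~pages, arXiv:2403.03211.

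\bibitem{DHJ}
D\'ecoppet T.D., Huston P., Johnson-Freyd T., Nikshych D., Penneys D., Plavnik J., Reutter D., Yu M., The classification of fusion 2-categories, arXiv:2411.05907.

\bibitem{DM}
Deshpande T., Mukhopadhyay S., Crossed modular categories and the Verlinde formula for twisted conformal blocks, arXiv:1909.10799.

\bibitem{DR}
Douglas C.L., Reutter D.J., Fusion 2-categories and a state-sum invariant for 4-manifolds, arXiv:1812.11933.

\bibitem{ENO}
Etingof P., Nikshych D., Ostrik V., Fusion categories and homotopy theory, \textit{Quantum Topol.} \textbf{1} (2010), 209--273, arXiv:0909.3140.

\bibitem{FHM}
Fausk H., Hu P., May J.P., Isomorphisms between left and right adjoints, \textit{Theory Appl. Categ.} \textbf{11} (2003), 107--131.

\bibitem{Gal}
Galindo C., Crossed product tensor categories, \textit{J.~Algebra} \textbf{337} (2011), 233--252.

\bibitem{JF}
Johnson-Freyd T., On the classification of topological orders, \textit{Comm. Math. Phys.} \textbf{393} (2022), 989--1033, arXiv:2003.06663.

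\bibitem{JFOY}
Johnson-Freyd T., Ostrik V., Yu Z., On the structure of Witt groups and minimal extension conjecture, arXiv:2601.09060.

\bibitem{JFR}
Johnson-Freyd T., Reutter D.J., Super-duper vector spaces~I, talk slides, 2023.

\bibitem{JFY}
Johnson-Freyd T., Yu M., Fusion 2-categories with no line operators are grouplike, \textit{Bull. Aust. Math. Soc.} \textbf{104} (2021), 434--442, arXiv:2010.07950.

\bibitem{LW}
Lan T., Wen X.-G., Classification of (3+1)D bosonic topological orders~(II): The case when some pointlike excitations are fermions, \textit{Phys. Rev.~X} \textbf{9} (2019), 021005, arXiv:1801.08530.

\bibitem{Lurie}
Lurie J., \textit{Higher algebra}, 2017.

\bibitem{Pstr}
Pstr\k{a}gowski P., On dualizable objects in monoidal bicategories, \textit{Theory Appl. Categ.} \textbf{38} (2022), 257--310, arXiv:1411.6691.

\end{thebibliography}
\end{document}
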